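\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\E}{\mathrm{E}}

\begin{document}
\title{Search for periodic gravitational wave sources by a tree Hough transform with lossless pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The incoherent step of an all-sky search for periodic gravitational waves trades digitization loss against computing cost. We present a tree Hough procedure which finds every cell of a fine Hough map that is above threshold, for any input data, while evaluating a small fraction of the cells. We derive bounds on its digitization error and on its mean cost in noise. For a one-year reference search near 1 kHz, with a threshold of six standard deviations, the rms frequency error is at most 0.097 bins and the amplitude efficiency is at least 0.95. The number of operations is 1) 290 times smaller than for the frequency Hough on its nominal grid, which has a larger error; 2) 800 times smaller than for the frequency Hough on any grid with the same error; 3) smaller than the number of templates in any bank with that error. Alternatively, an efficiency of 0.987 is reached within the nominal cost of the frequency Hough. All figures are analytic bounds; no implementation has been timed.
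\end{abstract}

\section{Introduction}

Blind searches for spinning neutron stars cover so many frequency tracks that the available computing power sets their sensitivity. Antonucci et al.\ \cite{fh08} introduced the frequency Hough, in which the frequency grid can be refined almost for free. In their simulations it raised the amplitude efficiency from 0.757 to 0.868. The remaining loss comes mostly from the sky and spin-down grids, where each added point requires another pass over all the peaks.

Here we refine all four parameters and lower the cost at the same time. The cost falls below one operation per template of the smallest possible bank, a limit which binds every procedure that evaluates its whole bank.

Section 2 recalls the frequency Hough and later work, and Sect.~3 states the problem. Section 4 defines the new procedure and Sect.~5 derives its general properties. Section 6 evaluates error and cost for a reference search and compares them with lower bounds for other procedures. Section 7 collects the results.

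\section{Hough transforms in hierarchical searches}

\subsection{Basic quantities}

The input is a peakmap made from $N$ spectra, taken at times $t_k$. Frequencies are measured in bins of the spectra. A source with frequency $\nu_0$, spin-down $\delta$ and direction $\mathbf n$ is observed at
\begin{equation}
\nu(t)=(\nu_0+\delta t)\,\bigl(1+\boldsymbol\beta(t)\cdot\mathbf n\bigr),
\label{eq:source}
\end{equation}
where $c\boldsymbol\beta$ is the detector velocity. A \emph{cell} of a Hough map reads one bin from each spectrum. Its \emph{count} is the sum of the weights $w_k>0$ of the spectra in which that bin is a peak. A \emph{row} is a set of cells which differ only in frequency, in steps of $1/r$ bins. Cells with count greater than a threshold $\Theta$ are candidates.

For cost estimates we use the usual noise model \cite{krishnan,fh14}: the spectra are independent and each bin is a peak with probability $p$. An \emph{operation} is an addition or a comparison of counts. Address arithmetic is not counted for any method.

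The differential method of \cite{fh08} builds a row by marking the two edges of each peak with $\pm w_k$ and integrating along frequency. This takes
\begin{equation}
2pN+r
\label{eq:fhcost}
\end{equation}
operations per row and per frequency bin.

\subsection{Earlier work}

The frequency Hough became a full pipeline in \cite{fh14}, was ported to GPUs in \cite{larosa}, and was used with a new implementation on O4a data \cite{o4a}. Other semicoherent codes use optimal lattices \cite{weave} or massively parallel evaluation \cite{fasttracks}. PowerFlux caches partial sums shared by nearby templates \cite{powerflux}. Recursive sharing of partial sums is the basis of tree dedispersion \cite{taylor,fdmt} and of the fast discrete Radon transform \cite{brady}. All these methods are \emph{exhaustive}: they produce a value for every template.

Multistage methods discard templates after looking at part of the data \cite{cutler}. The closest work is that of Kumar and Zackay \cite{pruning}, who combine a tree of partial sums with pruning in coherent searches for binary radio pulsars. They obtain very large savings by accepting a probability of losing a signal which the full search would find.

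We use instead a pigeonhole rule, which loses nothing. Its recursive form is known in approximate string matching as hierarchical verification \cite{myers,navarro}. We also use randomly shifted grids, the dither of quantization theory \cite{dither}. Our contribution is to build an all-sky Hough procedure from these elements, with proved bounds on both error and cost.

\section{The problem}

We measure digitization by the rms distance $\sigma$, in bins, between the track of a source and the track read by its cell. For small errors $\sigma^2$ is proportional to the usual metric mismatch. Three things make a small $\sigma$ expensive:
\begin{itemize}
\item the number of rows grows as $\sigma^{-3}$, and by (\ref{eq:fhcost}) the cost of each is proportional to $N$;
\item if shared sums remove the factor $N$, there remains the number of cells, which grows as $\sigma^{-4}$;
\item if cells are dropped on the evidence of a fixed part of the data, a new loss appears.
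\end{itemize}
The following steps of a hierarchical search need only the candidates. We therefore look for a procedure which gives the complete list of candidates without filling the map.

\section{The tree Hough}

\subsection{Sky patches and time blocks}

We divide the sky into patches. For each patch we fix the weights and correct the peakmap once, dividing the frequencies by $\gamma(t)=1+\boldsymbol\beta(t)\cdot\mathbf n_0$. The centre $\mathbf n_0$ need not be a unit vector. The corrected track of a source is
\begin{equation}
\nu(t)/\gamma(t)=g(t)+\rho(t),\qquad
g(t)=\nu_0+\delta t+x\,\varphi(t)+y\,\psi(t).
\label{eq:model}
\end{equation}
Here $\varphi,\psi$ are the ecliptic components of the orbital velocity in units of $v_{\rm orb}$, and $x,y$ are those of $\nu_0(v_{\rm orb}/c)(\mathbf n-\mathbf n_0)$. The equation defines the remainder $\rho$, which is mainly due to the Earth's rotation. We keep it in the error budget.

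We halve the set of spectra $J$ times. Level $j$ has $2^j$ \emph{blocks}; level 0 is the whole run, and the blocks of level $J$ are the \emph{leaves}. On a block $I$ we use the norm
\[
\|f\|_I^2=\frac1{W_I}\sum_{k\in I}w_kf(t_k)^2,\qquad W_I=\sum_{k\in I}w_k ,
\]
and we omit the index for the whole run.

For each level we choose $D_j\in\{1,2,3\}$ and a step $h_j$. For each block we orthonormalize, in this order, the functions $1$, $t$ and $D_j-1$ combinations of $\varphi,\psi$. This gives $e_0=1,e_1,\dots,e_{D_j}$. Let $\Pi_I$ be the orthogonal projection on their span. The grid of the block is rectangular in this basis, with step $1/r$ along $e_0$ and $h_j$ along the other axes. Each axis of each grid is shifted by an independent random offset, uniform over one step and independent of the data.

\subsection{Cells and counts}

A source is assigned to the point of the level 0 grid nearest to its projected track $g$. A grid point of any block, being a function of time, in turn defines a grid point in each half $I$ of the block: we restrict it to $I$, apply $\Pi_I$, and round to the grid of $I$.

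Adding $1/r$ to a track adds $1/r$ to both images and leaves their other coordinates unchanged. A whole row is therefore sent to one row in each half, with an integer shift of the frequency index. We call the target row and its shift a \emph{link}. Links do not depend on the peaks.

We keep the rows which are reached from the search region. In each row, the cells are the grid points between the lowest and the highest frequency reached. The images of a cell are then always cells.

A leaf cell with track $f$ reads, in spectrum $k$, the bin containing $\gamma(t_k)f(t_k)$. For any other block $I$, with halves $I'$ and $I''$, the count of a cell is defined as the sum of the counts of its two images:
\begin{equation}
H_I=H_{I'}+H_{I''}.
\label{eq:sum}
\end{equation}
A level 0 count is thus an ordinary Hough count along the track $\hat g$ formed by the $2^J$ leaf tracks. It reads exactly one bin per spectrum, so for unit weights it is binomial in noise.

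\subsection{Sequence of operations}

We give each block a threshold, equal to $\Theta$ at level 0 and such that
\begin{equation}
\Theta_I=\Theta_{I'}+\Theta_{I''}.
\label{eq:thr}
\end{equation}
A cell is \emph{hot} if $H_I>\Theta_I$. We choose a level $m<J$ and proceed as follows in each patch.
\begin{enumerate}
\item Build the leaf maps by the differential method.
\item Build the full maps of levels $J-1,\dots,m$ by (\ref{eq:sum}). Store those of level $m$ and list the hot cells of each of their rows.
\item For $j=m-1,\dots,0$, and for each row of each block $I$ of level $j$, follow the links and build only a list:
\begin{enumerate}
\item for each cell whose image in $I'$ is listed, obtain $H_{I''}$ as a sum of $2^{m-j-1}$ stored counts, and list the cell with its count if $H_I>\Theta_I$;
\item repeat with the halves exchanged, omitting a cell which passes if $H_{I'}>\Theta_{I'}$, since (a) has found it.
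\end{enumerate}
\end{enumerate}
Step 3 runs through the lists of the halves. It never visits the other cells of the row.

\section{Main characteristics: completeness, accuracy and cost}

\subsection{No candidate is lost}

The lists of level $m$ contain exactly the hot cells. Suppose that this holds at level $j+1$. If neither image of a level $j$ cell is hot, then (\ref{eq:sum}) and (\ref{eq:thr}) give $H_I\le\Theta_I$. Every hot cell of level $j$ therefore has a listed image and is examined in step 3, which computes its exact count. By induction we have the first result.

\medskip\noindent\textbf{Result 1.} \emph{For any peakmap, weights, offsets and threshold, the procedure returns exactly the level 0 cells with count greater than $\Theta$, together with their counts.}

\subsection{The digitization error}

Fix a source and its patch. Let $g_I$ be the grid point which it reaches in block $I$, and let $P$ be the parent of $I$. Then
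\[
g_I=\Pi_Ig_P+\eta_I ,
\]
with $g_P=g$ at level 0. Given the offsets of the ancestors of $I$, each coordinate of the rounding error $\eta_I$ is uniform over one step, centred at zero. So $\eta_I$ has conditional mean zero and mean square norm
\[
v_j=\frac{r^{-2}+D_jh_j^2}{12}.
\]

Write $g_I=b_I+\zeta_I$, where $b_I=\Pi_Ib_P$ is obtained from $g$ by the projections alone. Then $\zeta_I=\Pi_I\zeta_P+\eta_I$ has mean zero, and
\[
\E\|\zeta_I\|_I^2\le\E\|\zeta_P\|_I^2+v_j .
\]
The two terms of $g-b_I=(g-\Pi_Ig)+\Pi_I(g-b_P)$ are orthogonal, so
\[
\|g-b_I\|_I^2\le\|g-\Pi_Ig\|_I^2+\|g-b_P\|_I^2 .
\]
We multiply both inequalities by $W_I/W$, sum over the blocks of a level, and iterate. For the functions $b$ and $\zeta$ assembled from the leaves this gives
\begin{equation}
\E\|\zeta\|^2\le\sum_{j=0}^Jv_j,\qquad
\|g-b\|^2\le\tau^2\equiv\sum_{\text{all blocks}}\frac{W_I}{W}\,\|g-\Pi_Ig\|_I^2 .
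\label{eq:tau}
\end{equation}
Levels with $D_j=3$ do not contribute to $\tau$. The total error is $\rho+(g-b)-\zeta$, and its cross term with $\zeta$ has mean zero.

\medskip\noindent\textbf{Result 2.} \emph{For every source, on average over the offsets,}
\begin{equation}
\sigma^2\equiv\E\|g+\rho-\hat g\|^2\le(\|\rho\|+\tau)^2+\frac1{12}\sum_{j=0}^J\bigl(r^{-2}+D_jh_j^2\bigr).
\label{eq:error}
\end{equation}
If the patches are also placed at random, Minkowski's inequality gives the same bound with the rms values of $\|\rho\|$ and $\tau$.

As in \cite{fh08}, we isolate the digitization loss by considering a signal without noise, which leaves one peak per spectrum. We define the power efficiency $\epsilon^2$ as the weighted fraction of these peaks collected by the assigned cell, averaged over the offsets and over the position of the bin edges. Two frequencies at distance $e$ fall in different bins with probability $\min(1,|e|)$. The Cauchy--Schwarz inequality then bounds the amplitude efficiency:
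\begin{equation}
\epsilon\ge\sqrt{1-\gamma_{\max}\,\sigma},\qquad\gamma_{\max}<1.0002 .
\label{eq:eff}
\end{equation}

\subsection{The computing cost}

Let $R_j$ bound the mean number of rows of a level $j$ block. Suppose that each row has at most $rF'$ cells and meets at most $F'$ bins of each spectrum. Let $q_j$ bound the probability that a level $j$ cell is hot in noise. This probability does not depend on the offsets.

Step 1 costs two operations per peak and row, and one per cell. Step 2 costs one addition per cell, plus one comparison at level $m$. In step 3 a row draws on two lists, each of mean length at most $rF'q_{j+1}$. Each entry needs $2^{m-j-1}$ additions and one comparison. The extra test in (b) is made only on hot cells. Adding these expectations requires no independence between cells.

\medskip\noindent\textbf{Result 3.} \emph{In noise, the mean number of operations for one patch is at most}
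\begin{equation}
C=rF'\sum_{j=0}^J2^jR_jc_j+C_{\rm link},\qquad
c_j=\begin{cases}
(2^{m-j}+2)\,q_{j+1}+q_j, & j<m,\\
2, & j=m,\\
1, & m<j<J,\\
1+2pN2^{-J}/r, & j=J.
\end{cases}
\label{eq:cost}
\end{equation}
So that empty rows are not treated as free, $C_{\rm link}$ charges one operation for each link read. There are fewer than $2^{m-j+1}$ per row for $j<m$, and two per row for $m\le j<J$.

\section{Study of efficiency and cost}

\subsection{The reference search}

We take one year of data, $-1/2\le t\le1/2$, in $N=2^{15}$ consecutive spectra of 963 s. The weights are equal, and $p=0.0755$, which corresponds to the peak selection of \cite{fh14} with threshold 2.5. The orbit is circular, with $\varphi=\cos2\pi t$, $\psi=\sin2\pi t$ and $v_{\rm orb}/c=10^{-4}$. The detector rotates with speed $\kappa v_{\rm orb}$, where $\kappa=0.0113$ as for Virgo, about an axis tilted by $23.44^\circ$.

The band has $F=10^4$ bins (10.4 Hz) and ends at $10^6$ bins (1038 Hz), where the Doppler amplitude is $A=100$ bins. The spin-down runs from $-300$ to $60$ bins per year, about $-10^{-8}$ to $2\times10^{-9}$ Hz/s. The threshold $\Theta=2760$ selects counts at least six standard deviations above the mean.

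We choose $J=5$, $m=3$, $r=16$ and $\Theta_I=2^{-j}\Theta$, with $D_j$ and $h_j$ as in Table~\ref{tab:levels}. The leaf maps are then ordinary frequency Hough maps for the patch centre. Every block has at least 1024 equally spaced spectra, so we evaluate time averages as integrals.

\begin{table}[t]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|cc|ccc|ccc|c|c|c|}
\hline
$j$&$D_j$&$h_j$&$a_1$&$a_2$&$a_3$&$L_1$&$L_2$&$L_3$&$R_j$&$c_j$&cost\\
\hline\hline
0&3&0.05&0.28868&0.70711&0.44276&449&10&10&$3.31\times10^7$&$1.63\times10^{-4}$&87\\
1&3&0.07&0.14434&0.30776&0.08505&452&10.12&10.08&$5.63\times10^5$&$9.92\times10^{-3}$&179\\
2&3&0.06&0.07217&0.08798&0.01180&460&15.04&15.04&$5.06\times10^4$&0.0773&251\\
3&2&0.09&0.03608&0.02274&0.001513&474&17.7&20.1&1050&2&269\\
4&2&0.05&0.01804&0.005731&0.000190&496&21.3&4.3&620&1&159\\
5&1&0.08&0.009021&0.001436&0.000024&510&--&--&59&10.67&323\\
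\hline
\end{tabular}
\caption{The levels of the reference search. The last six columns are upper bounds. The cost is $r2^jR_jc_j$, in thousands of operations.}
\label{tab:levels}
\end{table}

\subsection{The patches}

We cut the sphere of points $A\mathbf n$ by a randomly shifted lattice of boxes, with sides $(l_1,l_2,l_3)=(10,10,30)$ along the ecliptic axes. Each box meeting the sphere is a patch, with centre $A\mathbf n_0$. Thus $|x|,|y|\le5$, and for every source $A(\mathbf n-\mathbf n_0)$ is uniform in a box.

Let $B=4\pi A^3/3$. The centres for which a box meets the ball of radius $A$ fill a volume
\[
B+\pi A^2\sum_il_i+2A\sum_{i<k}l_il_k+l_1l_2l_3 .
\]
Those for which it lies inside the ball fill the volume of a ball with three central slabs removed, which is at least $B-\pi A^2\sum_il_i$. The mean number of patches is therefore at most
\begin{equation}
\frac{2\pi A^2\sum_il_i+2A\sum_{i<k}l_il_k}{l_1l_2l_3}+1<1095 .
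\label{eq:patches}
\end{equation}

\subsection{Loss in amplitude}

On a level $j$ block centred at $t_I$, put $u=2\pi(t-t_I)$, so that $|u|\le\alpha=\pi/2^j$. A track is a linear function of $t$ plus $X\cos u+Y\sin u$, where $(X,Y)$ is a rotation of $(x,y)$. We orthonormalize $1,t,\cos u,\sin u$ in this order. By parity, the coordinates along $e_1,e_2,e_3$ are $a_1S$, $a_2X$ and $a_3Y$, where $S$ is the least-squares slope of the track and
\begin{equation}
a_1^2=\frac{4^{-j}}{12},\quad
a_2^2=\frac12+\frac{\sin2\alpha}{4\alpha}-\frac{\sin^2\alpha}{\alpha^2},\quad
a_3^2=\frac12-\frac{\sin2\alpha}{4\alpha}-\frac{3(\sin\alpha-\alpha\cos\alpha)^2}{\alpha^4}.
\label{eq:norms}
\end{equation}
The projections drop $e_3$ at levels 3, 4 and 5, and $e_2$ at level 5. Since $\E X^2$ and $\E Y^2$ are at most $25/3$, equation (\ref{eq:tau}) gives
\[
\E\tau^2\le\tfrac{25}{3}\,(1.513^2+0.191^2+0.024^2+1.436^2)\times10^{-6}<0.0061^2 .
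\]

From (\ref{eq:source}) and (\ref{eq:model}), with $\Delta\mathbf n=\mathbf n-\mathbf n_0$,
\[
\rho=\nu_0\boldsymbol\beta_{\rm rot}\cdot\Delta\mathbf n+
\Bigl(\frac{1+\delta t/\nu_0}{\gamma}-1\Bigr)\nu_0\boldsymbol\beta\cdot\Delta\mathbf n .
\]
The direction of the rotational velocity has mean square component $\frac12\sin^2 23.44^\circ=0.0791$ along the ecliptic pole. The rms of the first term is therefore at most
\[
\kappa\,\bigl(0.9209\times\tfrac{25}{3}+0.0791\times75\bigr)^{1/2}<0.0417 .
\]
In the second term the bracket is smaller than $3\times10^{-4}$ in modulus, and the other factor has rms below 3. Hence the rms of $\|\rho\|$ is below 0.0426.

With $\sum_jD_jh_j^2=0.0606$, equations (\ref{eq:error}) and (\ref{eq:eff}) give
\begin{equation}
\sigma^2\le0.0487^2+\frac{6/256+0.0606}{12}<0.0094,\qquad
\sigma<0.097,\qquad\epsilon>0.95 .
\label{eq:sigma}
\end{equation}

\subsection{Number of rows}

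Consider all tracks which enter a level $j$ block, before projection and rounding, for all values of the offsets. Suppose that their derivatives lie in an interval of length $L_1$, and that $|X|\le L_2/2$ and $|Y|\le L_3/2$. The slope $S$ is a weighted mean of the derivative, so it lies in the same interval. Rounding an interval of length $L$ to a randomly shifted grid of step $h$ gives $1+L/h$ points on average. The offsets are independent, so we may take
\begin{equation}
R_j=\prod_{i=1}^{D_j}\Bigl(1+\frac{a_iL_i}{h_j}\Bigr).
\label{eq:rows}
\end{equation}

Rounding adds to $(X,Y)$ a point of a centred rectangle with sides $h_j/a_2$ and $h_j/a_3$. Passing to level $j+1$ rotates the plane by $\pm\pi/2^{j+1}$. We start from a $10\times10$ square.
\begin{itemize}
\item Level 0 adds $0.071\times0.113$. After rotation by $90^\circ$ the sides are at most 10.12 and 10.08.
\item Level 1 adds $0.228\times0.824$. The resulting rectangle has diagonal below 15.04, which bounds its width in every direction.
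\item Level 2 adds $0.682\times5.09$. Rotated by $22.5^\circ$, this has widths below 2.6 and 5.0. At level 3 we can take $L_2=17.7$ and $L_3=20.1$.
\item Level 3 sets $Y=0$ and adds 3.96 to the width in $X$. Rotation by $11.25^\circ$ gives $L_2=21.3$ and $L_3=4.3$ at level 4.
\end{itemize}

At level 0 we have $L_1\le360+4\pi\cdot5\sqrt2<449$. The function $a_3e_3$ equals $\sin u-\lambda u$, where $\lambda$ is a weighted mean of $\cos u$, so $|\cos u-\lambda|\le1-\cos\alpha$. Level $j$ therefore increases $L_1$ by at most
\[
\frac{h_j}{a_1}+2\pi\frac{h_j}{a_2}\max|\sin u|+2\pi\ell\,(1-\cos\alpha),
\]
where $\ell=h_j/a_3$ if $Y$ is rounded and $\ell=L_3$ if it is dropped. For $j=0,\dots,4$ these amounts are below 3, 8, 14, 22 and 14. This gives the columns $L_i$ and $R_j$ of Table~\ref{tab:levels}.

It remains to bound the length of a row. A track $g$ stays within $150+5\sqrt2$ bins of $\nu_0$. Level $j$ changes a track by less than 0.1 in its own norm, and so changes its mean on any sub-block by less than $0.1\times2^{(5-j)/2}$. These changes sum to less than 2. A row thus spans less than $F+320$ bins, and we can take $F'=1.04F$.

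\subsection{Number of operations}

We use the following inequality \cite{zubkov}. If $H$ is binomial with parameters $n,p$, and $k=n\theta$ is an integer with $p<\theta<1$, then
\[
\Pr(H>k)\le Q\bigl(\sqrt{2n\mathcal D}\bigr),\qquad
\mathcal D=\theta\ln\frac\theta p+(1-\theta)\ln\frac{1-\theta}{1-p},
\]
where $Q$ is the upper tail of the standard normal distribution.

The thresholds of levels 0 to 3 are the integers 2760, 1380, 690 and 345. They have the same $\theta$, with $2N\mathcal D>34.56$. We can therefore take
\[
q_0=2.1\times10^{-9},\quad q_1=1.62\times10^{-5},\quad q_2=1.65\times10^{-3},\quad q_3=0.0189 .
\]
This completes Table~\ref{tab:levels}. Its last column sums to $1.268\times10^6$, and $C_{\rm link}<5.4\times10^8$. By (\ref{eq:cost}) and (\ref{eq:patches}), the mean number of operations per frequency bin, for the whole sky and all spin-downs, is at most
\begin{equation}
1095\,\bigl(1.04\times1.268\times10^6+5.4\times10^4\bigr)<1.51\times10^9 .
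\label{eq:total}
\end{equation}
All patches can use the same links. Computing them once, for $3.5\times10^7$ rows, is negligible against the total for the band.

Now divide the box sides and all steps, including $1/r$, by an integer $K$. The bound on $\sigma$ is divided by $K$. The widths $L_2,L_3$ shrink with the steps and $L_1$ does not increase, so $R_j$ grows by at most $K$. The cells per row grow by $K$, and the bound (\ref{eq:patches}) by at most $K^2$.

\medskip\noindent\textbf{Result 4.} \emph{For the reference search and every integer $K\ge1$, the tree Hough has $\sigma<0.097/K$ for every source. Its mean cost in noise is below $1.51\times10^9K^4$ operations per frequency bin.}

\medskip
The cost depends on the threshold. For $\Theta=2712$, five standard deviations, the same inequality gives $q_1<2.7\times10^{-4}$, $q_2<0.0071$ and $q_3<0.042$. With unchanged grids, (\ref{eq:total}) becomes $4.1\times10^9$.

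\subsection{Lower bounds for other procedures}

To make the comparison independent of the choice of grid, we use the sphere bound of quantization theory \cite{zador,allen}. Take $M$ templates and a region of volume $V$ in a Euclidean space of dimension $D$. The points within distance $s$ of a template fill a volume of at most $M\omega_Ds^D$, where $\omega_D$ is the volume of the unit ball. With $s_*=(V/M\omega_D)^{1/D}$, the mean square distance to the nearest template obeys
\[
\sigma^2\ge\int_0^{s_*}2s\bigl[1-(s/s_*)^D\bigr]ds=\frac{D}{D+2}\,s_*^2 ,
\]
that is,
\begin{equation}
M\ge\frac V{\omega_D}\Bigl(\frac{D}{(D+2)\sigma^2}\Bigr)^{D/2}.
\label{eq:sphere}
\end{equation}
By convexity this also holds for the mean size of a random bank.

We apply it to the linear tracks $g$ of (\ref{eq:model}), with $(x,y)$ filling a disc of radius $A$. As in \cite{fh08,fh14}, each ecliptic hemisphere has its own grid. We charge the other procedures no error for the Earth's rotation. The volume per frequency bin is
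\[
V=360\times2\pi A^2\times(a_1a_2a_3)_{j=0}=2.044\times10^6 .
\]
For cells we use $D=4$. For rows we allow arbitrarily fine frequency resolution and use $D=3$. At $\sigma=0.097$ we obtain two bounds.
\begin{itemize}
\item Any grid has at least $2.48\times10^8$ rows. Since $2pN=4948$, the differential method needs at least $1.22\times10^{12}$ operations per bin.
\item Any bank has at least $2.07\times10^9$ templates per bin. An exhaustive procedure needs at least one operation for each, however it shares its sums.
\end{itemize}

The nominal grid of \cite{fh08} has $2\pi(2A)^2$ sky points and 360 spin-down values, hence $9.05\times10^7$ rows. It costs at least $4.47\times10^{11}$ operations per bin, and (\ref{eq:sphere}) gives $\sigma\ge0.135$. The grid of \cite{fh14} has twice the sky step. It costs a quarter as much and has $\sigma\ge0.215$.

\subsection{Gain versus threshold}

The gain over exhaustive procedures is not limited to a constant factor. To show this, consider the linear tracks alone, with $(\nu_0,\delta,x,y)$ in a cube of side $L$, and let $L\to\infty$ first. Fix $p$, take $\sigma\le1$, and let $N\ge2^{12}$ be a power of two. Put the threshold $z$ standard deviations above the mean, with $1\le z^2\le\sqrt{Np(1-p)}$. Choose
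\[
m=\lceil\log_2z^2\rceil,\quad J=m+\lceil\log_{64}N\rceil,\quad D_j=3,\quad h_j=1/r,\quad
r=\bigl\lceil\sigma^{-1}\sqrt{(J+1)/3}\,\bigr\rceil .
\]
By (\ref{eq:error}) the error is at most $\sigma$.

Taylor's theorem gives $a_1a_2a_3=O(64^{-j})$. Rounding changes the widths by amounts independent of $L$, so $F'=O(L)$ and $R_j=O(L^3r^364^{-j})$, while $C_{\rm link}$ is of lower order in $L$. Bernstein's inequality gives
\[
q_j\le\exp(-z^22^{-j}/4)\le\exp(-2^{m-j}/8).
\]
With $i=m-j$, equation (\ref{eq:cost}) becomes
\begin{equation}
C=O(L^4r^4)\Bigl[32^{-m}\Bigl(1+\sum_{i\ge1}64^ie^{-2^i/16}\Bigr)+N64^{-J}\Bigr]
=O\Bigl(\frac{L^4}{\sigma^4}\,\frac{\ln^2N}{z^{10}}\Bigr).
\label{eq:asym}
\end{equation}
By (\ref{eq:sphere}), any bank has at least a constant times $L^4/\sigma^4$ templates. The cost per template of the best bank is thus $O(z^{-10}\ln^2N)$, which tends to zero if, for example, $z^2\ge\ln N$ and $N\to\infty$.

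A similar competition between polynomial growth and exponential tails is estimated in \cite{pruning} for probabilistic pruning. Equation (\ref{eq:asym}) shows that such a gain is available without dismissing any candidate. In an all-sky search the Earth's rotation limits the patch size, and the finite bound (\ref{eq:cost}) should be used.

\subsection{Number of false candidates}

The comparisons above concern digitization and cost at a given threshold. Our map has many more cells than an optimal bank, and more of them cross the threshold in noise. They are correlated, and we have not computed the effective number of trials.

One can instead keep the false alarm level of any prescribed bank, by retaining only the cells assigned to its templates. Each template then has the same noise distribution as before, so the mean number of false candidates is unchanged. The error (\ref{eq:sigma}) adds in quadrature to that of the bank, because it has mean zero over the offsets: $\E\zeta=0$, and $\rho+g-b$ is linear in $\Delta\mathbf n$ up to $10^{-4}$ bins. For the grid of \cite{fh14} this raises the rms error by at most 10\% and lowers the cost more than 70 times.

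\section{Summary and conclusions}

Table~\ref{tab:final} collects the results for the reference search.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Procedure & rms error $\sigma$ [bins] & Operations per bin\\
\hline\hline
Frequency Hough, grid of \cite{fh08} & $\ge0.135$ & $\ge4.47\times10^{11}$\\
Frequency Hough, grid of \cite{fh14} & $\ge0.215$ & $\ge1.11\times10^{11}$\\
Differential method, any grid & $0.097$ & $\ge1.22\times10^{12}$\\
Any exhaustive procedure, any bank & $0.097$ & $\ge2.07\times10^{9}$\\
\hline
Tree Hough, $K=1$ \ ($\epsilon>0.950$) & $<0.097$ & $<1.51\times10^{9}$\\
Tree Hough, $K=4$ \ ($\epsilon>0.987$) & $<0.025$ & $<3.87\times10^{11}$\\
\hline
\end{tabular}
\caption{Digitization error and mean cost in noise, with a threshold of six standard deviations.}
\label{tab:final}
\end{table}

With $K=1$ the tree Hough is more accurate than the nominal frequency Hough and needs over 290 times fewer operations. At equal error the gain exceeds 800 for any grid. With $K=4$ it stays within the nominal cost, reduces the rms error more than five times, and loses less than 1.3\% in amplitude. The loss reported in \cite{fh08} is 13\%. That figure comes from a simulation of a shorter run, so the comparison on equal terms is the one in $\sigma$.

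We close with three remarks on the scope of these results.
\begin{itemize}
\item Results 1 and 2 hold with the true orbit, with gaps, and with \textbf{adaptive weights} fixed within each patch. They also hold for sums of power in place of peak counts, with the leaf maps summed directly. The numbers of Table~\ref{tab:levels} must then be recomputed.
\item \textbf{Disturbances} lengthen the lists and raise the cost, but cannot make the pruning lose a candidate. The threshold can be set separately in each patch and band.
\item The gains are in \textbf{operation counts}. At five standard deviations the gain over the differential method at equal error is still about 300, but our bound no longer falls below the exhaustive limit. Step 3 reads memory irregularly, and for $K=1$ the stored maps of one patch hold about $1.4\times10^9$ counts. The gain in running time remains to be measured.
\end{itemize}

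\end{document}
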